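\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title{Support recovery of diffusion models without the cut-locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alieva, Iyer, Novikov and Ryzhik proved that a diffusion model with geometric time steps and a fixed relative score error approaches a smooth data manifold exponentially fast. Their argument rests on a semi-algebraic estimate for the cut-locus. We give a short proof that uses Jensen's inequality, one Gaussian integration by parts, and the supermartingale convergence theorem. It applies to every compactly supported data distribution, and raises the exponents in their rates from $1/6$ and $1/4$ to any number below $1/2$, which is optimal. The same use of Jensen's inequality also shortens the proof of their continuous time theorem.
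\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main Results}

A diffusion model generates a sample by following the score of a noisy version of the data while the noise level is lowered to zero. Alieva, Iyer, Novikov and Ryzhik~\cite{AINR} showed that the sample lands on the data manifold even if the score is inaccurate and the time steps are coarse. The purpose of this paper is to give an elementary proof of this fact, in which the geometry of the data plays no role.

Throughout, $\rho_0$ is a Borel probability measure on $\R^d$ whose support $\cM$ is compact, with diameter~$\ell$. For $t>0$, the noisy density and its score are
\[
  \rho_t(x)=\frac1{(4\pi t)^{d/2}}\int e^{-|x-y|^2/(4t)}\,\rho_0(dy),
  \qquad s_t=\nabla\log\rho_t .
\]
Fix $T>0$, $\gamma>1$ and $\delta\in[0,1)$, and put $\sigma=\sqrt{2(\gamma-1)}$. The learned score is any Borel vector field $\hat s$ such that
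\begin{equation}\label{e:rel}
  |\hat s_t(x)-s_t(x)|\le\delta|s_t(x)|,\qquad x\in\R^d,\ 0<t\le T .
\end{equation}
With $B$ a standard Brownian motion in $\R^d$, the denoising process solves
\begin{equation}\label{e:sde}
  d\hat X_t=\hat u_t(\hat X_t)\,dt+\sigma\,dB_t,
  \qquad \hat u_t=\gamma\hat s_{T-t},\qquad 0\le t<T .
\end{equation}

In~\cite{AINR}, the set $\cM$ is a compact $m$-dimensional submanifold, of class $C^2$ in continuous time and $C^\infty$ in discrete time, and $\rho_0$ has a density on $\cM$ that is bounded above and away from zero. We prove both theorems of that paper under weaker hypotheses. The principal simplification is in the discrete one.

\subsubsection{Support recovery in continuous time}

Here we need one assumption on the data: for some $A>0$ and $m\ge0$,
\begin{equation}\label{e:frostman}
  \rho_0(B(x,r))\le Ar^m,\qquad x\in\R^d,\ r>0 .
\end{equation}

\begin{theorem}\label{t:cts}
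Assume~\eqref{e:frostman}, and let $\gamma\ge2$ and $\delta<1-1/\gamma$. Every solution of~\eqref{e:sde}, whatever its initial law, almost surely satisfies
\begin{align}
  \limsup_{t\to T^-}\frac{\dist(\hat X_t,\cM)}{\sqrt{(T-t)|\log(T-t)|}}
    &\le\sqrt{2((\gamma-1)d-m)},\label{e:ctsDist}\\
  \limsup_{t\to T^-}\Big(\frac{T-t}{|\log(T-t)|}\Big)^{1/2}|\hat u_t(\hat X_t)|
    &\le\frac{\gamma(1+\delta)}{\sqrt2}\sqrt{(\gamma-1)d-m}.\label{e:ctsVel}
\end{align}
\end{theorem}

\begin{remark}
This contains~\cite[Theorem~1.1]{AINR}. Indeed, a compact $m$-dimensional $C^1$ submanifold is a finite union of Lipschitz graphs over subsets of $m$-planes. The part of such a graph in $B(x,r)$ projects into an $m$-ball of radius $r$, so its volume is $O(r^m)$. Hence any bounded density on the manifold satisfies~\eqref{e:frostman}.
\end{remark}

\subsubsection{Support recovery in discrete time}

Fix $\alpha\in(0,1)$ and let $\tau_n=T\alpha^n$. The Euler--Maruyama scheme for~\eqref{e:sde} at the times $T-\tau_n$ is
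\begin{equation}\label{e:em}
  \hat X_{n+1}=\hat X_n+\gamma(1-\alpha)\tau_n\,\hat s_{\tau_n}(\hat X_n)
     +\eta\sqrt{\tau_n}\,\xi_{n+1},
  \qquad \eta=\sigma\sqrt{1-\alpha},
\end{equation}
where $\xi_1,\xi_2,\dots$ are independent standard Gaussian vectors. As in~\cite{AINR}, set
\begin{equation}\label{e:beta}
  \beta=1-\frac\gamma2(1-\alpha),\qquad \tilde\beta=|\beta|+\delta(1-\beta).
\end{equation}
Our main theorem asks nothing of $\rho_0$ beyond compact support.

\begin{theorem}\label{t:disc}
Suppose $\tilde\beta<1$, and let $\lambda\in(\sqrt\alpha,1)$ satisfy $\lambda\ge\tilde\beta$. Start~\eqref{e:em} from any point $\hat X_0\in\R^d$.
\begin{enumerate}
\item For every $n\ge0$,
\begin{equation}\label{e:mean}
  \big(\E\dist(\hat X_n,\cM)^2\big)^{1/2}\le\big(\dist(\hat X_0,\cM)+C\big)\lambda^n,
\end{equation}
where
\begin{equation}\label{e:C}
  C=\Big(1+\frac1\lambda\Big)\ell+\Big(\eta+\frac1\eta\Big)\frac{\sqrt{dT}}{\lambda-\sqrt\alpha}.
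\end{equation}
\item There is an almost surely finite random variable $D$ such that
\begin{equation}\label{e:as}
  \dist(\hat X_n,\cM)\le D\lambda^n\qquad\text{for every }n\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For any $b\in(0,1/2)$ we may take $\lambda=\max\{\alpha^b,\tilde\beta\}$, and then $C$ is at most its value at $\lambda=\alpha^b$. This gives~\cite[Theorem~3.1]{AINR}, where the expectation bound requires $b<1/6$, the almost sure bound requires $b<1/4$, and both lose a factor of order $n$ if $\alpha^b=\tilde\beta$. For $\gamma=2$ we have $\tilde\beta=\alpha+\delta(1-\alpha)<1$, and obtain~\cite[Theorem~1.4]{AINR}. Proposition~\ref{p:delta} shows that our rates are optimal.
\end{remark}

Both proofs follow the smoothed squared distance
\begin{equation}\label{e:F}
  F_t(x)=-4t\log\int e^{-|x-y|^2/(4t)}\,\rho_0(dy)
\end{equation}
along the trajectory. Associated with it is the posterior law of the data point, the probability measure
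\begin{equation}\label{e:pi}
  \pi_{t,x}(dy)=\exp\Big(\frac{F_t(x)-|x-y|^2}{4t}\Big)\rho_0(dy),
\end{equation}
with mean and variance
\[
  \zeta_t(x)=\int y\,\pi_{t,x}(dy),\qquad
  v_t(x)=\int|y-\zeta_t(x)|^2\,\pi_{t,x}(dy).
\]
The subscript $t$ on these quantities is always the noise level.

The drift in~\eqref{e:em} points roughly toward $\zeta_{\tau_n}(\hat X_n)$. This point can be far from $\cM$ when $\hat X_n$ is near the cut-locus, the set where the nearest point of $\cM$ is not unique. The approach of~\cite{AINR} is to show that the iterates avoid that set. We observe instead that, by Jensen's inequality, one step contracts $F$ up to the noise and an error equal to the variance $v$. Since $v_t=2t\,\nabla\cdot\zeta_t$, this error is a divergence, and we can integrate it by parts against the noise of the preceding step. The result is the following lemma, which takes the place of the cut-locus estimate.

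\begin{lemma}\label{l:var}
Let $t,h>0$ and $X=Y+h\xi$, where $\E|Y|^2<\infty$ and $\xi$ is a standard Gaussian vector independent of $Y$. Then
\[
  \E\,v_t(X)\le 2dt+\frac{2t\sqrt d}{h}\big(\E|X-\zeta_t(X)|^2\big)^{1/2}.
\]
\end{lemma}

The noise cannot be dropped from Theorem~\ref{t:disc}. If $\gamma=1$ and $\rho_0$ is uniform on $\{-1,1\}$, then iterates that start at $0$ stay there.

\subsection{Literature overview}

\subsubsection{General diffusion models}

With the exact score and initial law $\rho_T$, equation~\eqref{e:sde} reverses the heat flow; see Anderson~\cite{And}. For data on a manifold, Pidstrigach~\cite{Pid} proved support recovery in continuous time, and De~Bortoli~\cite{DeB} obtained Wasserstein error bounds. Wan et al.~\cite{WWMW} studied the convergence of the denoiser to the nearest point projection, and the terminal behavior of the flow matching ODE. Liao~\cite{Liao} treated finite data sets with singular score errors in continuous time, using a log-partition function as a Lyapunov function.

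\subsubsection{Comparison to closely related work}

The problem, the hypothesis~\eqref{e:rel} and the contraction factor $\tilde\beta$ come from~\cite{AINR}, which contains the only earlier proof of the discrete theorem that we know. That proof combines Laplace asymptotics for $\zeta_t$ with a bound on the Gaussian measure of tubes around the cut-locus~\cite[Lemma~1.6]{AINR}. The tube bound uses the Nash--Tognoli theorem, polynomial approximation, elimination theory and BV estimates. We neither use nor reprove it. In continuous time we keep the Lyapunov function of~\cite{AINR}, and Lemma~\ref{l:lyap} is a logarithmic form of their supermartingale argument. Our saving there is that their heat kernel bounds and Laplace asymptotics are no longer needed.

Each of our tools has a history. Permenter and Yuan~\cite{PY} interpreted diffusion sampling as gradient descent on the squared distance with a relative error, and used the smoothing~\eqref{e:F}. The inequality~\eqref{e:jensen} below is the usual variational bound behind the EM and Gaussian mean shift algorithms~\cite{CP}, applied at two temperatures. Chen et al.~\cite{CZWSL} studied the increase of the likelihood along ODE samplers under a relative error assumption. The formulas for $s_t$ and $\nabla\cdot\zeta_t$ are those of Tweedie~\cite{Efr} and Hatsell--Nolte~\cite{HN}, and the integration by parts is Stein's identity~\cite{Ste}. Zhao et al.~\cite[Theorem~4]{ZSCN} recently combined the last two to bound the distance from a given point to the support using Gaussian probes, in order to filter generated samples. Lemma~\ref{l:var} rests on the same identity. Our contribution is to apply it to the sampler's own noise, and to combine it with~\eqref{e:jensen} into a closed recursion for $\E F_{\tau_n}(\hat X_n)$.

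\subsection*{Plan of this paper}

Section~\ref{s:cts} states the properties of $F_t$ (Lemma~\ref{l:F}) and proves Theorem~\ref{t:cts}. Section~\ref{s:disc} proves Theorem~\ref{t:disc}, using only Lemmas~\ref{l:var} and~\ref{l:F}, and shows that its rates are optimal. These two lemmas are proved in Sections~\ref{s:F} and~\ref{s:var}.

\section{Support recovery in continuous time}\label{s:cts}

\subsection{The smoothed squared distance}

It is convenient to write
\[
  W_t(x)=\frac{F_t(x)}{4t},\qquad
  q_t(x)=\int|x-y|^2\,\pi_{t,x}(dy)=|x-\zeta_t(x)|^2+v_t(x).
\]
The next lemma, proved in Section~\ref{s:F}, is used in both theorems.

\begin{lemma}\label{l:F}
For all $t,\theta>0$ and $x,x'\in\R^d$ we have
\begin{gather}
  \dist(x,\cM)^2\le q_t(x)\le F_t(x)\le(\dist(x,\cM)+\ell)^2,\label{e:chain}\\
  F_{\theta t}(x')\le|x'-\zeta_t(x)|^2+v_t(x)+\theta\big(F_t(x)-q_t(x)\big).\label{e:jensen}
\end{gather}
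Moreover, $W$ and $\zeta$ are smooth in $(t,x)$, the Jacobian of $\zeta_t$ is bounded for each $t$, and
\begin{equation}\label{e:der}
  s_t=-\nabla W_t=\frac{\zeta_t-x}{2t},\qquad
  \partial_tW_t=-\frac{q_t}{4t^2},\qquad
  \nabla\cdot\zeta_t=\frac{v_t}{2t}.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{t:cts}}

In this subsection $\tau=T-t$. We first bound $W$ along the trajectory.

\begin{lemma}\label{l:lyap}
Under the hypotheses of Theorem~\ref{t:cts}, there is an almost surely finite random variable $H$ such that
\[
  W_\tau(\hat X_t)\le\frac{(\gamma-1)d}{2}\log\frac1\tau+H,\qquad 0\le t<T .
\]
\end{lemma}

\begin{proof}
By~\eqref{e:der},
\[
  -\partial_\tau W_\tau=|s_\tau|^2+\frac{v_\tau}{4\tau^2},\qquad
  \Delta W_\tau=\frac d{2\tau}-\frac{v_\tau}{4\tau^2}.
\]
Let $N_t=-\sigma\int_0^ts_{T-r}(\hat X_r)\cdot dB_r$. It\^o's formula gives
\[
  d\big(W_\tau(\hat X_t)\big)
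  =\Big(|s_\tau|^2-\gamma\,\hat s_\tau\cdot s_\tau-(\gamma-2)\frac{v_\tau}{4\tau^2}
     +\frac{(\gamma-1)d}{2\tau}\Big)(\hat X_t)\,dt+dN_t .
\]
We have $\gamma\ge2$, and $\hat s_\tau\cdot s_\tau\ge(1-\delta)|s_\tau|^2$ by~\eqref{e:rel}. With $c=(\gamma(1-\delta)-1)/\sigma^2>0$, it follows that
\[
  W_\tau(\hat X_t)\le W_T(\hat X_0)+\frac{(\gamma-1)d}{2}\log\frac T\tau+N_t-c\langle N\rangle_t .
\]
The process $\exp(2cN_t-2c^2\langle N\rangle_t)$ is a positive continuous local martingale starting at $1$. By the maximal inequality it is almost surely bounded on $[0,T)$. Thus $N_t-c\langle N\rangle_t$ is almost surely bounded above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cts}]
Fix $\theta>1$. Taking $x'=x$ in~\eqref{e:jensen} and dividing by $4\theta\tau$, we get
\begin{equation}\label{e:qW}
  \Big(1-\frac1\theta\Big)\frac{q_\tau(x)}{4\tau}\le W_\tau(x)-W_{\theta\tau}(x).
\end{equation}
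The layer cake formula and~\eqref{e:frostman} give
\[
  e^{-W_{\theta\tau}(x)}=\int_0^\infty e^{-r}\rho_0\big(B(x,\sqrt{4\theta\tau r})\big)\,dr
  \le A\,\Gamma\Big(1+\frac m2\Big)(4\theta\tau)^{m/2}.
\]
Inserting this and Lemma~\ref{l:lyap} in~\eqref{e:qW}, we find that almost surely
\[
  \Big(1-\frac1\theta\Big)\frac{q_\tau(\hat X_t)}{4\tau}
  \le\frac{(\gamma-1)d-m}{2}\log\frac1\tau+O(1)\qquad\text{as }\tau\to0 .
\]
Letting first $\tau\to0$ and then $\theta\to\infty$ yields
\[
  \limsup_{t\to T^-}\frac{q_\tau(\hat X_t)}{\tau|\log\tau|}\le2((\gamma-1)d-m).
\]
Now~\eqref{e:ctsDist} follows from~\eqref{e:chain}. Since $|\hat u_t|\le\gamma(1+\delta)\sqrt{q_\tau}/(2\tau)$ by~\eqref{e:rel} and~\eqref{e:der}, we also obtain~\eqref{e:ctsVel}.
\end{proof}

\section{Convergence of the discrete algorithm}\label{s:disc}

Let $\cF_n$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_n$. We abbreviate by $F_n$, $q_n$, $v_n$ and $\zeta_n$ the values of $F_{\tau_n}$, $q_{\tau_n}$, $v_{\tau_n}$ and $\zeta_{\tau_n}$ at $\hat X_n$. By~\eqref{e:chain} we have $\dist(\hat X_n,\cM)^2\le F_n$, so it is enough to estimate $F_n$.

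\subsection{One step of the scheme}

Write~\eqref{e:em} as $\hat X_{n+1}=Y_n+\eta\sqrt{\tau_n}\,\xi_{n+1}$, where $Y_n$ is $\cF_n$-measurable. By~\eqref{e:beta} and~\eqref{e:der},
\[
  \gamma(1-\alpha)\tau_n\,s_{\tau_n}(\hat X_n)=(1-\beta)(\zeta_n-\hat X_n).
\]
With the exact score, $Y_n-\zeta_n$ would therefore equal $\beta(\hat X_n-\zeta_n)$. By~\eqref{e:rel}, the score error changes this vector by at most $\delta(1-\beta)|\hat X_n-\zeta_n|$. Hence
\begin{equation}\label{e:contract}
  |Y_n-\zeta_n|^2\le\tilde\beta^2|\hat X_n-\zeta_n|^2\le\lambda^2q_n .
\end{equation}
Since $\zeta_n$ lies in the convex hull of $\cM$, induction shows that $\hat X_n$ and $Y_n$ are square integrable. Thus $F_n$ is integrable, by~\eqref{e:chain}.

Apply~\eqref{e:jensen} with $t=\tau_n$, $\theta=\alpha$, $x=\hat X_n$ and $x'=\hat X_{n+1}$, and average over $\xi_{n+1}$:
\[
  \E[F_{n+1}\mid\cF_n]\le|Y_n-\zeta_n|^2+\eta^2d\tau_n+v_n+\alpha(F_n-q_n).
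\]
Using~\eqref{e:contract}, together with $\alpha\le\lambda^2$ and $F_n-q_n\ge0$, we arrive at
\begin{equation}\label{e:step}
  \E[F_{n+1}\mid\cF_n]\le\lambda^2F_n+v_n+\eta^2d\tau_n .
\end{equation}

\subsection{The expectation bound in Theorem~\ref{t:disc}}

\begin{proof}[Proof of~\eqref{e:mean}]
Let $a_n=(\E F_n)^{1/2}$ and $K=\eta+1/\eta$. For $n\ge1$ we have $\hat X_n=Y_{n-1}+h\xi_n$ with $h=\eta\sqrt{\tau_n/\alpha}$. Since $|\hat X_n-\zeta_n|^2\le q_n\le F_n$, Lemma~\ref{l:var} gives
\begin{equation}\label{e:vn}
  \E v_n\le2d\tau_n+\frac{2\sqrt\alpha}{\eta}\sqrt{d\tau_n}\,a_n .
\end{equation}
Take expectations in~\eqref{e:step}. As $\sqrt\alpha/\eta\le\lambda K$ and $2+\eta^2\le K^2$, we obtain
\[
  a_{n+1}^2\le\lambda^2a_n^2+\frac{2\sqrt\alpha}{\eta}\sqrt{d\tau_n}\,a_n+(2+\eta^2)d\tau_n
  \le\big(\lambda a_n+K\sqrt{d\tau_n}\big)^2,\qquad n\ge1 .
\]
For $n=0$ we use $v_0\le\ell^2$ in~\eqref{e:step}, which gives $a_1\le\lambda a_0+\ell+K\sqrt{d\tau_0}$. Summing these inequalities for $a_{n+1}$ with weights $\lambda^{-n-1}$ shows that
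\begin{equation}\label{e:an}
  \frac{a_n}{\lambda^n}\le a_0+\frac\ell\lambda+K\sqrt{dT}\sum_{k\ge0}\frac{\alpha^{k/2}}{\lambda^{k+1}}
  \le\dist(\hat X_0,\cM)+C .
\end{equation}
The last step uses $a_0\le\dist(\hat X_0,\cM)+\ell$, from~\eqref{e:chain}, and the definition~\eqref{e:C} of $C$. This proves~\eqref{e:mean}.
\end{proof}

\subsection{The almost sure bound in Theorem~\ref{t:disc}}

We conclude with the almost supermartingale argument of Robbins and Siegmund~\cite{RS}.

\begin{proof}[Proof of~\eqref{e:as}]
Let $e_n=\lambda^{-2n-2}(v_n+\eta^2d\tau_n)\ge0$. By~\eqref{e:vn} and~\eqref{e:an} we have $\E e_n=O((\sqrt\alpha/\lambda)^n)$, so $S=\sum_{n\ge0}e_n$ is integrable. By~\eqref{e:step},
\[
  Z_n=\lambda^{-2n}F_n-\sum_{k<n}e_k
\]
is a supermartingale, and $Z_n\ge-S$. Doob's convergence theorem shows that $Z_n$ has a finite limit almost surely. Therefore $D^2=\sup_n\lambda^{-2n}F_n\le\sup_nZ_n+S$ is almost surely finite, and~\eqref{e:as} follows.
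\end{proof}

\begin{remark}
The iterates converge almost surely to a point of $\cM$. Indeed,
$|\hat X_{n+1}-\hat X_n|\le2(1-\beta)\sqrt{F_n}+\eta\sqrt{\tau_n}|\xi_{n+1}|$,
and the right side has summable expectations by~\eqref{e:an}.
\end{remark}

\subsection{The delta function example}

A point mass already exhibits both restrictions on $\lambda$.

\begin{proposition}\label{p:delta}
Let $\rho_0$ be the unit mass at the origin, and let $\lambda>0$. There is a score satisfying~\eqref{e:rel} for which $\E|\hat X_n|^2=O(\lambda^{2n})$ forces $\lambda\ge\max\{\sqrt\alpha,\tilde\beta\}$, and~\eqref{e:as} forces $\lambda>\sqrt\alpha$ and $\lambda\ge\tilde\beta$.
\end{proposition}

\begin{proof}
Here $s_t(x)=-x/(2t)$. Take $\hat s=(1-\delta)s$ if $\beta\ge0$, and $\hat s=(1+\delta)s$ otherwise. Then
\[
  \hat X_{n+1}=\mu\hat X_n+\eta\sqrt{\tau_n}\,\xi_{n+1},\qquad|\mu|=\tilde\beta .
\]
Keeping only the contribution of $\xi_1$ or of $\xi_{n+1}$ gives $\E|\hat X_{n+1}|^2\ge\eta^2dT\max\{\tilde\beta^{2n},\alpha^n\}$, which proves the first claim.

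If~\eqref{e:as} holds, then $\alpha^{n/2}|\xi_{n+1}|=O(\lambda^n)$ almost surely. The sequence $\xi_n$ is almost surely unbounded, so $\lambda>\sqrt\alpha$. Finally, if $\tilde\beta>\sqrt\alpha$, then $\mu^{-n}\hat X_n$ converges almost surely to a nondegenerate Gaussian vector. This limit is almost surely nonzero, so $\lambda\ge\tilde\beta$.
\end{proof}

\section{Comparing two noise levels: the proof of Lemma~\ref{l:F}}\label{s:F}

\begin{proof}[Proof of Lemma~\ref{l:F}]
The outer inequalities in~\eqref{e:chain} hold because
$\dist(x,\cM)\le|x-y|\le\dist(x,\cM)+\ell$ for all $y\in\cM$. For the remaining inequalities, rewrite~\eqref{e:pi} as
\[
  \rho_0(dy)=\exp\Big(\frac{|x-y|^2-F_t(x)}{4t}\Big)\pi_{t,x}(dy).
\]
Integrating and applying Jensen's inequality gives $1\ge\exp((q_t(x)-F_t(x))/(4t))$. This completes the proof of~\eqref{e:chain}. In the same way,
\begin{align*}
  \exp\Big(-\frac{F_{\theta t}(x')}{4\theta t}\Big)
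  &=\int\exp\Big(\frac{\theta(|x-y|^2-F_t(x))-|x'-y|^2}{4\theta t}\Big)\pi_{t,x}(dy)\\
  &\ge\exp\Big(\frac{\theta(q_t(x)-F_t(x))-|x'-\zeta_t(x)|^2-v_t(x)}{4\theta t}\Big),
\end{align*}
where we used $\int|x'-y|^2\,\pi_{t,x}(dy)=|x'-\zeta_t(x)|^2+v_t(x)$. Taking logarithms gives~\eqref{e:jensen}.

Since $\cM$ is compact, we may differentiate under the integral sign any number of times. From
\[
  W_t(x)=-\log\int e^{-|x-y|^2/(4t)}\,\rho_0(dy)=-\log\rho_t(x)-\frac d2\log(4\pi t)
\]
we get $-s_t=\nabla W_t=(x-\zeta_t)/(2t)$ and $\partial_tW_t=-q_t/(4t^2)$. Consequently, the logarithm of the density in~\eqref{e:pi} has $x$-gradient $(y-\zeta_t(x))/(2t)$, and
\[
  D\zeta_t(x)=\frac1{2t}\int(y-\zeta_t(x))(y-\zeta_t(x))^{\top}\,\pi_{t,x}(dy).
\]
This matrix is positive semidefinite with trace $v_t(x)/(2t)\le\ell^2/(2t)$. It is therefore bounded in $x$, and~\eqref{e:der} is proved.
\end{proof}

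\section{The variance after a Gaussian step: the proof of Lemma~\ref{l:var}}\label{s:var}

\begin{proof}[Proof of Lemma~\ref{l:var}]
Let $g(x)=\zeta_t(x)-x$. By Lemma~\ref{l:F}, the field $g$ is smooth with bounded Jacobian, and $v_t=2t(d+\nabla\cdot g)$. Conditioning on $Y$ and integrating by parts against the Gaussian density of $\xi$ gives
\[
  h\,\E\big[(\nabla\cdot g)(X)\big]=\E\big[\xi\cdot g(X)\big]\le\sqrt d\,\big(\E|g(X)|^2\big)^{1/2},
\]
where the last step is the Cauchy--Schwarz inequality. Multiplying by $2t/h$ and adding $2dt$ proves the lemma.
\end{proof}

\end{document}
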